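\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}
\calclayout

\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
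\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\oF}{\overline F}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\Sp}{\Sigma^\infty_+}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand\nr[1]{\medskip\noindent\textbf{#1}}

\title{Towers of Self-Equivalences and Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
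Let $M$ be a closed smooth, PL or topological $n$-manifold, or a finite Poincar\'e complex, with $n\geq4$. In the topological case, Hambleton and S\"ozer use a square of spaces and normal bordism to compare the self-equivalences of $M$ with those of its Postnikov $\ell$-section, in degrees up to about $2\ell-n$. We remove the restrictions on the category and on the degrees. The square is the first stage of a tower which converges to the space of self-equivalences for every $\ell\geq1$, and whose higher layers are bordism spectra with coefficients built from the cyclic Lie representations. We prove that the optimal range for their based square is $\min\{2\ell-n+1,\ell\}$, which corrects their statement when $\ell\geq n$. The obstruction to gaining a further degree is expressed through Wall's self-intersection numbers. As an application, we obtain a braid over the Postnikov $2$-section for $5$-manifolds with no $2$-torsion in the fundamental group.
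\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The homotopy self-equivalences of a Postnikov section $P_\ell(M)$ are accessible through cohomology, and one would like to pass from them to the self-equivalences of the manifold $M$ itself. Hambleton and Kreck \cite{HK} found that bordism governs this passage for closed oriented $4$-manifolds. They recorded the answer, on path components, in a braid of exact sequences.

Pamuk \cite{Pa1,Pa2} has constructed such braids for certain manifolds of higher dimension, and for certain non-orientable $4$-manifolds. The most general result so far is due to Hambleton and S\"ozer \cite{HS}, who derive braids from a square of spaces which is cartesian in a range of degrees. In this paper we determine the optimal range, and we resolve the failure of the square to be cartesian, in all degrees, by a convergent tower.

\subsection{Self-equivalences and bordism}
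Let $M$ be a closed connected smooth, PL or topological manifold, or a finite connected Poincar\'e complex, of dimension $n\geq4$. Accordingly let $Y$ be $BO$, $BPL$, $BTOP$ or $BG$, and let $\nu\colon M\to Y$ classify the stable normal bundle or the Spivak fibration. For $\ell\geq1$ we consider two factorizations
$$M\xrightarrow{\ i\ }E\xrightarrow{\ p\ }B\longrightarrow Y$$
of $\nu$ in which $p$ is $(\ell+1)$-connected.
\begin{itemize}
\item[(P)] The \emph{Postnikov factorization} of \cite{HS} is given by the homotopy pullbacks
$$E=M\la\ell\ra=M\times_{P_\ell(Y)}Y,\qquad B=B\la\ell\ra=P_\ell(M)\times_{P_\ell(Y)}Y.$$
\item[(N)] In the \emph{normal factorization}, $E=M$ and $B$ is Kreck's normal $\ell$-type \cite{Kr}. Thus the fibre of $B\to Y$ has no homotopy above degree $\ell$.
\end{itemize}
Let $\cE(E)$ be the space of degree one self-equivalences of $M$ over $P_\ell(Y)$ in case (P), and over $Y$ in case (N). Let $\cE(B)$ be the space of self-equivalences of $B$ over $Y$. For a space $X$ over $Y$, write $\bH(X)$ for the $n$-fold desuspension of its Thom spectrum, so that $\pi_k\bH(X)=\Omega_{n+k}(X)$ is normal bordism. Pushing forward the bordism class of $M$ gives the \emph{free square}
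\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\cE(E)\ar[r]\ar[d]_\alpha&\cE(B)\ar[d]^\beta\\
\widehat\Omega^\infty\bH(E)\ar[r]&\Oi\bH(B),}}
\end{equation}
in which the hat selects the components of degree one. Restricting to the spaces $\cE_\bullet(E)$ and $\cE_\bullet(B)$ of based equivalences gives the \emph{based square}.

The main theorem of \cite{HS} concerns the based square in case (P), with $Y=BTOP$. It asserts that this square is $(k+1)$-cartesian whenever $k\geq0$ and $2\ell\geq n+k$. A smooth version of the square is left open in \cite[Remark 1.1]{HS}.

\subsection{The tower}
Let $F$ and $F_M$ be the fibres of $p$ and of $p\circ i$, regarded as families of spaces over $B$. Put $\oF=\fib(\Sp F\to\bS)$, and define $\oF_M$ in the same way. Let $L_r=(\partial_r\wedge\oF^{\wedge r})_{h\Sigma_r}$, where $\partial_r$ is the $r$-th Goodwillie derivative of the identity functor. We write $\bH(B;W)$ for bordism with coefficients in a family $W$ of spectra over $B$ (see Section \ref{subsec:bordism}). Our main result needs no inequality between $\ell$ and $n$.

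\begin{thma}
In both cases \textup{(P)} and \textup{(N)}, and for every $\ell\geq1$, there is a tower
$$\cE(E)\longrightarrow\cdots\longrightarrow\hB_3\longrightarrow\hB_2\longrightarrow\hB_1$$
with the following properties.
\begin{enumerate}[\upshape(i)]
\item The space $\hB_1$ is the homotopy pullback in the square \eqref{eq:square}.
\item The map $\cE(E)\to\hB_r$ is $((r+1)\ell-n+1)$-connected. In particular, the free square is $(2\ell-n+1)$-cartesian, and $\cE(E)\simeq\holim_r\hB_r$.
\item The fibre of $\hB_2\to\hB_1$ at the identity is a union of components of the fibre of a Hopf invariant map
$$h\colon\Oi\bH(B;\oF_M\wedge\oF)\longrightarrow\Oi\bH\bigl(B;(\oF\wedge\oF)_{h\Sigma_2}\bigr).$$
\item For $r\geq3$, the fibre of $\hB_r\to\hB_{r-1}$ at the identity is $\Oi\bH(B;W_r)$, where $W_r$ lies in a cofibre sequence
$$\fib(\oF_M\to\oF)\wedge L_{r-1}\longrightarrow W_r\longrightarrow(\Cyc_r\wedge\oF^{\wedge r})_{h\Sigma_r}.$$
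The first term vanishes in case \textup{(N)}. The spectrum $\Cyc_r$ is a wedge of $(r-2)!$ copies of $S^{2-r}$, with an action of $\Sigma_r$. Its homology is the cyclic Lie representation twisted by the sign.
\item There is a based tower $\hB_{r,\bullet}$, starting with the pullback in the based square, such that $\cE_\bullet(E)\to\hB_{r,\bullet}$ is $\min\{(r+1)\ell-n+1,\,r\ell\}$-connected.
\end{enumerate}
\end{thma}

\subsection{The first obstruction and the optimal range}\label{subsec:intro-obs}
Suppose now that $2\ell\geq n-1$. Let $T$ be the fibre of $\cE(E)\to\hB_1$ at the identity. Its first homotopy set which can be non-trivial is
$$\Theta=\pi_{2\ell-n+1}(T).$$
Let $\pi=\pi_1(M)$, with orientation character $w$, and consider the $\pi$-modules
$$A=\pi_{\ell+1}(F),\qquad C=\pi_{\ell+2}(Y,M),\qquad K=\pi_{\ell+1}(B,M).$$
An element of $C$ is an $(\ell+1)$-sphere in $M$ with a stable trivialization of $\nu$ over it. There is a natural map $C\to A$, written $x\mapsto\bar x$. In case (N) it is an isomorphism, and $K=0$. In case (P) we have $A=\pi_{\ell+1}(M)$ and $K=\coker(\pi_{\ell+1}(M)\to\pi_{\ell+1}(Y))$.

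Write $A\otimes_\pi A'=H_0(\pi;\bZ^w\otimes A\otimes A')$. Let $S(A)$ be the quotient of $A\otimes_\pi A$ in which the classes $a\cdot a'$ of $a\otimes a'$ satisfy $a\cdot a'=(-1)^{\ell+1}a'\cdot a$. In Section \ref{sec:B} we define a homomorphism
$$\mu\colon C\to\bF_2[\cI],\qquad\cI=\{g\in\pi\mid g^2=1,\ w(g)=(-1)^\ell\}.$$
For a smooth manifold, $\mu(x)$ counts the double points of the immersion of $S^{\ell+1}$ in $M\times\bR^{2\ell+2-n}$ determined by $x$.

\begin{thmb}
Let $2\ell\geq n-1$. The free square is $(2\ell-n+2)$-cartesian if and only if $\Theta$ is trivial. There is a surjection $\Theta\to K\otimes_\pi A$, and if $K=0$ then
$$\Theta\cong S(A)\big/\la\,\bar x\cdot y+y\cdot\mu(x)y\mid x\in C,\ y\in A\,\ra.$$
\end{thmb}

This calculation, together with an analysis of the base point, gives the best possible form of the theorem of Hambleton and S\"ozer.

\begin{thmc}
Fix $n\geq4$, an integer $\ell$ with $2\ell\geq n-1$, and one of the four categories. The largest integer $c$ such that the based square in case \textup{(P)} is $c$-cartesian for every $M$ of dimension $n$ is
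$$c=\min\{2\ell-n+1,\ \ell\}.$$
For $\ell\geq n$, this square is $(\ell+1)$-cartesian if and only if $\pi_{\ell+1}(M)=0$.
\end{thmc}

\begin{remark}
It follows that \cite[Theorem A]{HS} requires the additional hypothesis $k<\ell$. Example \ref{ex:S4} gives a direct counterexample without it. The hypothesis is automatic when $k<n$, so the results of \cite{HS} on path components are not affected. By Theorem A(ii), the range stated in \cite{HS} is correct for all $k$ once the base points are dropped.
\end{remark}

\subsection{Applications}
The obstruction $\Theta$ often vanishes. Let $\operatorname{rh}(m)$ denote the Radon--Hurwitz number of $m$.

\begin{cord}
Let $2\ell\geq n-1$. The free square is $(2\ell-n+2)$-cartesian, and the based square is $\min\{2\ell-n+2,\ell\}$-cartesian, in each of the following situations.
\begin{enumerate}[\upshape(i)]
\item We are in case \textup{(P)} with $Y\neq BG$ and $\ell\in\{2,6\}$, and the orientation-preserving involutions of $\pi$ generate a finite $2$-group \textup{(}possibly trivial\textup{)}.
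\item $M$ is orientable and $\ell$ is odd.
\item $Y=BO$ and $\ell+1-n\geq\operatorname{rh}(\ell+2)$, which holds for all large $\ell$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} we take either case \textup{(N)}, or case \textup{(P)} with $\pi_{\ell+1}(Y)=0$.
\end{cord}

For the groups in (i), the braid of \cite[Theorem B]{HS} therefore exists over $P_2(M)$ for $5$-manifolds with $k=0$, and for $4$-manifolds with $k=1$. Both cases need $\ell\geq3$ in \cite{HS}.

\smallskip
Our method combines several known ideas. Passing from section spaces to bordism by fibrewise stabilization and duality goes back at least to Becker and Schultz \cite{BS}, and we follow the approach of Klein and Williams \cite{KW}. The higher stages use Goodwillie calculus \cite{G2,G3}. The cyclic Lie representations appear in the rational homotopy theory of self-equivalences of highly connected manifolds, in the work of Berglund and Madsen \cite{BM}. The relation between Hopf invariants and double points is due to Koschorke and Sanderson \cite{KS}; see Crabb and Ranicki \cite{CR} for the non-simply connected case. For $n=4$ and $\ell=2$, the invariant $\mu$ is essentially the homomorphism $\mu_3$ studied by Schneiderman and Teichner \cite{ST}.

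\setcounter{tocdepth}{1}
\tableofcontents

\section{Topological preliminaries}\label{sec:prelim}

This section recalls what we need about parametrized spectra and Goodwillie calculus, and constructs the spectra $\Cyc_r$.

\begin{convention}
Limits, colimits, fibres and mapping spaces are taken in the homotopy invariant sense, and ``natural'' means homotopy coherently natural. A map is \emph{$c$-connected} if all its fibres are $(c-1)$-connected; this is no condition for $c<0$. A square is \emph{$c$-cartesian} if the map from its initial corner to the pullback is $c$-connected. A spectrum is \emph{$c$-connective} if it has no homotopy below degree $c$. We write $Q=\Oi\Sigma^\infty$ and $\La=\bZ\pi$.
\end{convention}

For an unbased space $F$, let $\oF=\fib(\Sp F\to\bS)$. Each point $x\in F$ identifies $\oF$ with the suspension spectrum of the based space $(F,x)$. It will be important that $\oF$ itself does not depend on $x$.

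\subsection{Bordism with coefficients}\label{subsec:bordism}
Let $\zeta$ be the universal stable spherical fibration of rank zero over $Y$. For a space $X$ over $Y$ and a parametrized spectrum $W$ over $X$, put
$$\bH(X;W)=\Sigma^{-n}\colim_X(\zeta\wedge W),\qquad\Omega_{n+k}(X;W)=\pi_k\bH(X;W).$$
Thus $\bH(X)=\bH(X;\bS)$. We often omit pullbacks of coefficients from the notation. The Pontryagin--Thom collapse is a point $\rho_M\in\Oi\bH(M)$. We use three standard facts.
\begin{enumerate}
\item[(H1)] If $W$ is fibrewise $c$-connective, then $\bH(X;W)$ is $(c-n)$-connective, and $\Omega_c(X;W)=H_0(X;\bZ^w\otimes\pi_cW)$.
\item[(H2)] Let $X\to B$ be a map over $Y$ with fibres $F_X$, and let $W$ be a spectrum over $B$. Then $\bH(X;W)\simeq\bH(B;\Sp F_X\wedge W)$, so there is a fibre sequence
$$\bH(B;\oF_X\wedge W)\to\bH(X;W)\to\bH(B;W).$$
\item[(H3)] (Poincar\'e duality \cite{Kl}.) For any spectrum $W$ over $M$, the map $s\mapsto s_*\rho_M$ is a natural equivalence from the spectrum of sections $\Gamma(M;W)$ to $\bH(M;W)$.
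\end{enumerate}
We also recall that $M$ has the homotopy type of an $n$-dimensional CW complex \cite[Theorem 2.2]{W1}.

\subsection{The Goodwillie tower of an unbased space}
To avoid a clash with Postnikov sections, we write $\Exc_r$ for the $r$-excisive approximation of a functor on based or unbased spaces. We use the following results.
\begin{enumerate}
\item[(G1)] The map $\Phi\to\Exc_r\Phi$ is the universal map to an $r$-excisive functor. The construction preserves finite limits, and commutes with restriction from unbased to based spaces. It inverts any natural map which is $((r+1)\ell-c)$-connected on $\ell$-connected spaces, for a fixed $c$ and all large $\ell$ \cite[\S1]{G3}.
\item[(G2)] For $r\geq1$, the functor $\Oi$ identifies $r$-homogeneous functors to spectra with $r$-homogeneous functors to based spaces. Restriction identifies such functors on unbased spaces with those on based spaces. Natural maps between functors of the form $(\partial\wedge\oF^{\wedge r})_{h\Sigma_r}$ correspond to $\Sigma_r$-maps of the coefficient spectra $\partial$ \cite[Theorems 2.1, 3.5, 4.1 and \S5]{G3}.
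\item[(G3)] Let $I_r=\Exc_r(\id)$. If $F$ is $\ell$-connected, with $\ell\geq1$, then $F\to I_rF$ is $((r+1)\ell+1)$-connected. For based $F$, the fibre of $I_rF\to I_{r-1}F$ is $\Oi L_r$, where $L_r=(\partial_r\wedge\oF^{\wedge r})_{h\Sigma_r}$. The spectrum $\partial_r$ is a wedge of $(r-1)!$ copies of $S^{1-r}$, and $\Sigma L_2=(\oF\wedge\oF)_{h\Sigma_2}$ \cite{G2,G3,J}.
\end{enumerate}
In particular, $L_r$ is $(r\ell+1)$-connective when $F$ is $\ell$-connected.

We need the tower to consist of principal fibrations even when $F$ has no base point. The Blakers--Massey argument below follows \cite{ABFJ}.

\begin{lemma}\label{lem:kinv}
For $r\geq1$ there is a fibre sequence
$$I_rF\longrightarrow I_{r-1}F\xrightarrow{\ k_r\ }\Oi\Sigma L_r,$$
natural in the unbased space $F$. The map $k_1$ picks out the connecting map $\bS\to\Sigma\oF$.
\end{lemma}

\begin{proof}
The fibre of $Q(F_+)\to Q(S^0)$ over $1$ is an excisive functor of $F$. By the Freudenthal theorem and (G1), it is $I_1F$. This is the case $r=1$.

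For $r\geq2$, let $\Cone_r(F)$ be the mapping cone of $F\to I_{r-1}F$, based at the cone point. If $F$ is $\ell$-connected, then $\Cone_r(F)$ is $(r\ell+1)$-connected. Hence $R=\Exc_r\Cone_r$ is $r$-homogeneous. By the Blakers--Massey theorem, the map
$$F\to\fib\bigl(I_{r-1}F\to\Cone_r(F)\bigr)$$
is $((r+1)\ell+1)$-connected. Applying $\Exc_r$ gives $I_rF\simeq\fib(I_{r-1}F\to R(F))$. On based spaces it follows that $\Omega R\simeq\Oi L_r$, so $R\simeq\Oi\Sigma L_r$ by (G2).
\end{proof}

For based $F$ we identify $I_1F$ with $QF$, and then $k_2$ is a stable Hopf invariant. We record two classical properties in the form that we need (compare \cite{CR}). Fix $q\geq2$. For $a,a'\in\pi_q(F)$, addition in $QF$ extends $a\vee a'$ to a map $(S^q\times S^q,S^q\vee S^q)\to(QF,F)$. This defines $\la a,a'\ra\in\pi_{2q}(QF,F)$. Let $a\cdot a'\in\pi_{2q}\Sigma L_2$ be the class of $a\wedge a'$. Let $\Nm\colon\Sigma L_2\to\oF\wedge\oF$ be the transfer, and let $\Delta$ be the reduced diagonal of $F$.

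\begin{lemma}\label{lem:hopf}
After changing the sign of $k_2$ if necessary, $k_2\la a,a'\ra=a\cdot a'$. Moreover, $\Nm\circ k_2\colon QF\to Q(F\wedge F)$ is naturally homotopic to $\theta(z)=z\wedge z-\Delta z$.
\end{lemma}

\begin{proof}
For the first claim, it suffices to take $F=S^q\vee S^q$ with its two inclusions. By (G3), $k_2\colon\pi_{2q}(QF,F)\to\pi_{2q}\Sigma L_2$ is an isomorphism. Collapsing either sphere kills $\la a,a'\ra$, so its image is a multiple of $a\cdot a'$. Its boundary is the Whitehead product, which generates an infinite cyclic summand of $\pi_{2q-1}(F)$. The multiple is therefore $\pm1$.

The map $\theta$ is naturally null on $F$, and its target is $2$-excisive. It thus factors through $k_2\colon QF\to\Exc_2\Cone_2(F)$. By (G2), the factorization comes from a $\Sigma_2$-map $\bS\to\Sp\Sigma_2$, so it is an integer multiple of $\Nm$. Evaluating on $\la a,a'\ra$ and using $\theta(a+a')=a\wedge a'+a'\wedge a$ shows that the integer is $1$.
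\end{proof}

\subsection{The bracket and the cyclic Lie spectrum}
Let $r\geq2$ and $x\in F$. By Lemma \ref{lem:kinv}, the fibre of $I_{r-1}F\to I_{r-2}F$ through $x$ is a torsor under $\Oi L_{r-1}$, and $x$ trivializes this torsor. Restricting $k_r$ to this fibre gives a based map
$$\delta_{r,x}\colon\Oi L_{r-1}\to\Oi\Sigma L_r,$$
natural in $(F,x)$. The next lemma is an instance of a phenomenon studied in \cite{ADL}.

\begin{lemma}\label{lem:stable}
For $r\geq3$, the map $\delta_{r,x}$ is induced by a map of spectra $L_{r-1}\to\Sigma L_r$, naturally in $(F,x)$.
\end{lemma}

\begin{proof}
For $\ell$-connected $F$, the counit $\Sigma^\infty\Oi L_{r-1}\to L_{r-1}$ is $2(r-1)\ell$-connected, and $2(r-1)\geq r+1$. Since $\Sigma L_r$ is $r$-excisive, (G1) shows that the adjoint of $\delta_{r,x}$ factors naturally through the counit.
\end{proof}

Neither $L_{r-1}$ nor $L_r$ depends on $x$. Letting $x$ vary, we obtain a map $\Sp F\wedge L_{r-1}\to\Sigma L_r$ which is natural in the unbased space $F$. We call its restriction
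$$\br_r\colon\oF\wedge L_{r-1}\to\Sigma L_r\qquad(r\geq3)$$
the \emph{bracket}. By (G2) it is induced by a $\Sigma_r$-map $\Ind_{\Sigma_{r-1}}^{\Sigma_r}\partial_{r-1}\to\Sigma\partial_r$. Define $\Cyc_r$ to be the fibre of this map, so that
\begin{equation}\label{eq:cyc}
\fib(\br_r)\simeq(\Cyc_r\wedge\oF^{\wedge r})_{h\Sigma_r}.
\end{equation}

Let $\Lie(r)$ be the multilinear part of the free Lie ring on $r$ generators. It is free abelian of rank $(r-1)!$. Bracketing with a generator gives a surjection $\Ind_{\Sigma_{r-1}}^{\Sigma_r}\Lie(r-1)\to\Lie(r)$. Its kernel has rank $(r-2)!$, and is the \emph{cyclic Lie}, or Whitehouse, representation \cite{RW}. Related comparisons of Lie brackets with brackets in calculus can be found in \cite{Ko}.

\begin{proposition}\label{prop:cyc}
The spectrum $\Cyc_r$ is a wedge of $(r-2)!$ copies of $S^{2-r}$. Its homology is the cyclic Lie representation twisted by the sign.
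\end{proposition}

\begin{proof}
Let $F$ be a wedge of $r$ spheres of odd dimension $m\geq3$, with inclusions $a_1,\dots,a_r$. Let $Z_r(x)$ be the fibre of $F\to I_{r-1}F$ through $x$. There are fibre sequences of based spaces
$$Z_{r+1}(x)\to Z_r(x)\to\Oi L_r.$$
Put $e=r(m-1)+1$. By (G3), $\pi_eZ_r\cong\pi_eL_r$. Let $V_r$ be the direct summand of this group consisting of the elements killed by collapsing any one of the spheres. It is $H_{1-r}(\partial_r)$ twisted by the sign, and so is free of rank $(r-1)!$. By Hilton's theorem \cite{Hi}, the corresponding summand of $\pi_e(F)$ is $\Lie(r)$, spanned by iterated Whitehead products. Thus $Z_r\to F$ induces a map $\lambda_r\colon V_r\to\Lie(r)$. We claim that
\begin{equation}\label{eq:whitehead}
\lambda_r\br_r(a_r\otimes u)=\pm[a_r,\lambda_{r-1}u]\qquad\text{for }u\in V_{r-1},\ r\geq3,
\end{equation}
with a sign depending only on $m$ and $r$.

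Try to extend $u$ to a family of based maps $S^{e-m+1}\to Z_{r-1}(a_r(t))$, for $t\in S^m$, covering the constant family in $\Oi L_{r-1}$. There is a single obstruction, which lies in $\pi_eZ_r$. Its image in $\pi_eL_r$ is $\pm\br_r(a_r\otimes u)$, because $\delta_{r,x}$ classifies the pullback of $I_rF\to I_{r-1}F$ to $\Oi L_{r-1}$. Its image in $\pi_e(F)$ is the obstruction to extending $a_r\vee\lambda_{r-1}u$ over the product of spheres, which is the Whitehead product. This proves \eqref{eq:whitehead}.

The map $\lambda_2$ is onto, since $[a_1,a_2]$ is stably trivial. By induction and equivariance, every $\lambda_r$ is onto, and so is an isomorphism by comparing ranks. Now \eqref{eq:whitehead} identifies the map on homology induced by $\Ind\partial_{r-1}\to\Sigma\partial_r$ with the Lie bracket, twisted by the sign. Both spectra are wedges of copies of $S^{2-r}$, and the Lie bracket is surjective. The result follows.
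\end{proof}

\section{Self-equivalences and the tower}\label{sec:tower}

We construct the tower for a larger class of factorizations, since this freedom will be used in Section \ref{sec:B}.

\begin{definition}
An \emph{$\ell$-factorization} of $\nu$ is a factorization $M\xrightarrow{i}E\xrightarrow{p}B\to Y$ in which $p$ is $(\ell+1)$-connected and $b=p\circ i$ is $\ell$-connected.
\end{definition}

\subsection{Construction of the tower}
Fix an $\ell$-factorization. Let $E_r\to B$ be obtained by applying $I_r$ to the fibres $F$ of $p$, and put $\cP_r=\Map_Y(M,E_r)$. Thus $\cP_0=\Map_Y(M,B)$.

\begin{definition}\label{def:tower}
For $r\geq1$, let $\cB_r$ be the fibre over $0$ of the composite
$$\kappa_r\colon\cP_{r-1}\to\Oi\bH(E_{r-1})\simeq\Oi\bH(B;\Sp I_{r-1}F)\to\Oi\bH(B;\Sigma L_r).$$
The first map is $z\mapsto z_*\rho_M$, and the last is induced by the adjoint of $k_r$.
\end{definition}

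Since $k_r$ is null on $I_rF$, we obtain maps
$$\Map_Y(M,E)\to\cdots\to\cP_r\to\cB_r\to\cP_{r-1}\to\cdots\to\cP_1\to\cB_1\to\cP_0.$$
All these spaces are based at the image of $i$, and the construction is natural in the map $E\to B$ over $Y$. If $z\in\cP_{r-1}$ lies over $b'\in\cP_0$, then $\kappa_r(z)$ is the image of the section $k_r\circ z$ under
\begin{equation}\label{eq:push}
\Gamma(M;b'^*\Sigma L_r)\simeq\bH(M;b'^*\Sigma L_r)\longrightarrow\bH(B;\Sigma L_r).
\end{equation}

\begin{lemma}\label{lem:first}
There is an equivalence
$$\cB_1\simeq\Map_Y(M,B)\times_{\Oi\bH(B)}\Oi\bH(E)$$
under which $f\in\Map_Y(M,E)$ is sent to $(p\circ f,f_*\rho_M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kinv}, $\kappa_1(b')$ is the image of $b'_*\rho_M$ under the second map in the fibre sequence $\bH(E)\to\bH(B)\to\bH(B;\Sigma\oF)$ of (H2). The null-homotopy of $k_1$ on $F$ is the one given by the cofibre sequence $\Sp F\to\bS\to\Sigma\oF$. Both claims follow.
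\end{proof}

\subsection{The components of self-equivalences}
We now return to (P) and (N), which are $\ell$-factorizations. In both cases there is a retraction $\pr\colon E\to M$, and the maps $p$, $b$ and $\pr$ are isomorphisms on $\pi_k$ for $k\leq\ell$. The \emph{degree} of a bordism class is its image under $\Omega_n(E)\to H_n(E;\bZ^w)\to H_n(M;\bZ^w)=\bZ$.

The space $\Map_Y(M,E)$ consists of the self-maps of $M$ over $P_\ell(Y)$ in case (P), and over $Y$ in case (N). Its subspace $\cE(E)$ consists of the maps $f$ for which $\pr\circ f$ is an equivalence and $f_*\rho_M$ has degree one.

Restriction along $b$ is an equivalence $\Map_Y(B,B)\to\Map_Y(M,B)$. In case (P), both sides are the space of self-maps of $P_\ell(M)$ over $P_\ell(Y)$. In case (N) this follows by obstruction theory. So $\cE(B)$ is a union of components of $\cP_0$, and the maps $\alpha$ and $\beta$ in \eqref{eq:square} are defined by $f\mapsto f_*\rho_M$. For $X=E$ or $B$, the space $\cE_\bullet(X)$ is the fibre of evaluation at the base point $m_0\in M$. This is a map $\cE(X)\to X_{\nu(m_0)}$ to the fibre of $X\to Y$. In case (P) we recover the spaces of \cite[\S4]{HS}.

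\begin{remark}
In \cite{HS} the bordism spaces are modelled by semi-simplicial sets of manifolds. The connectivity of the square depends only on the maps between the homotopy sets of its horizontal fibres. In either model, these send a family of maps over $(D^{k+1},S^k)$ to the class of $D^{k+1}\times M$ in $\Omega_{n+k+1}(B,E)$. Our statements about the range therefore apply to both models.
\end{remark}

Let $\hB_1\subseteq\cB_1$ be the union of the components which lie over $\cE(B)$ and have degree one. The map $I_1F\to Q(F_+)$ is adjoint to a retraction $\Sp I_1F\to\Sp F$. A point $z\in\cP_1$ thus gives a map
\begin{equation}\label{eq:homology}
H_*(M;z^*\La)\to H_*(E_1;\La)\to H_*(E;\La)\xrightarrow{\pr_*}H_*(M;\La).
\end{equation}
For $r\geq2$, let $\hB_r\subseteq\cB_r$ be the union of the components over $\hB_1$ on which \eqref{eq:homology} is an isomorphism.

\begin{lemma}\label{lem:components}
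The preimage of $\hB_r$ in $\Map_Y(M,E)$ is $\cE(E)$ if $r\geq2$, and also if $r=1$ and $2\ell\geq n-1$.
\end{lemma}

\begin{proof}
The preimage contains $\cE(E)$. Conversely, let $f$ lie in the preimage and put $g=\pr\circ f$. Then $g$ has degree one and is an isomorphism on $\pi_k$ for $k\leq\ell$. If $r\geq2$, then \eqref{eq:homology} is $g_*$, and $g$ is an equivalence by Whitehead's theorem.

Let $r=1$. By \cite[Lemma 2.2]{W2}, the degree one map $g$ is split surjective on homology with coefficients in $\La$, and
$$H_{k+1}(g;\La)\cong H^{n-k+1}(g;\La).$$
In particular, $\pi_{\ell+1}(g)\cong H_{\ell+1}(g;\La)$ injects into $H_\ell(M;\La)$. This injection factors through the boundary map $\pi_{\ell+1}(g)\to\pi_\ell(M)$, which is zero. Hence $g$ is $(\ell+1)$-connected. So $H_{k+1}(g;\La)$ vanishes for $k\leq\ell$, and by duality for $k\geq n-\ell$. These ranges cover all $k$ when $2\ell\geq n-1$.
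\end{proof}

\section{The proof of Theorem A}\label{sec:A}

The next two propositions hold for any $\ell$-factorization with $\ell\geq1$.

\begin{proposition}\label{prop:conn}
Over every $\ell$-connected map $b'\in\cP_0$, the map $\Map_Y(M,E)\to\cB_r$ is $((r+1)\ell-n+1)$-connected.
\end{proposition}

\begin{proof}
Put $c=(r+1)\ell-n+1$. Over $b'$, the map $\Map_Y(M,E)\to\cP_r$ is the map of section spaces induced by $b'^*F\to b'^*I_rF$. It is $c$-connected by (G3), since $M$ is $n$-dimensional.

Now fix $z\in\cP_{r-1}$ over $b'$. The fibre of $\cP_r$ over $z$ is the space of paths from $k_r\circ z$ to $0$ in $\Oi\Gamma(M;b'^*\Sigma L_r)$. The fibre of $\cB_r$ over $z$ is the space of paths between the images of these two points under \eqref{eq:push}. The fibres of $b'$ are $(\ell-1)$-connected, and $\Sigma L_r$ is $(r\ell+2)$-connective. By (H1) and (H2), the fibre of \eqref{eq:push} is therefore $(c+1)$-connective. Thus \eqref{eq:push} is $(c+1)$-connected on infinite loop spaces, and $c$-connected on path spaces. So $\cP_r\to\cB_r$ is $c$-connected over $b'$.
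\end{proof}

Each point $m\in M$ gives a point $i(m)$ in the fibre of $p$ over $b(m)$. For $r\geq2$, let $h_r$ be the composite
\begin{multline*}
\Oi\bH(B;\oF_M\wedge L_{r-1})\to\Oi\bH(M;L_{r-1})\simeq\Gamma(M;\Oi L_{r-1})\\
\xrightarrow{\ \delta_{r,i(m)}\ }\Gamma(M;\Oi\Sigma L_r)\simeq\Oi\bH(M;\Sigma L_r)\to\Oi\bH(B;\Sigma L_r).
\end{multline*}
The map $h$ of Theorem A is $h_2$.

\begin{proposition}\label{prop:layers}
For $r\geq2$, the fibre of $\cB_r\to\cB_{r-1}$ over the base point is the fibre of $h_r$. For $r\geq3$ it is $\Oi\bH(B;W_r)$, where
$$W_r=\fib\bigl(\oF_M\wedge L_{r-1}\to\oF\wedge L_{r-1}\xrightarrow{\br_r}\Sigma L_r\bigr).$$
\end{proposition}

\begin{proof}
Consider the fibres of $\cP_{r-1}$ and $\cB_{r-1}$ over the base point of $\cP_{r-2}$. They are the path spaces described in the previous proof. The point $i$ identifies them with $\Oi\bH(M;L_{r-1})$ and $\Oi\bH(B;L_{r-1})$. By (H2), the fibre of $\cP_{r-1}\to\cB_{r-1}$ is $\Oi\bH(B;\oF_M\wedge L_{r-1})$. By \eqref{eq:push}, the restriction of $\kappa_r$ to this fibre is $h_r$. This proves the first claim.

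For $r\geq3$, Lemma \ref{lem:stable} shows that the maps $\delta_{r,i(m)}$ come from a map $b^*L_{r-1}\to b^*\Sigma L_r$ of spectra over $M$. Such a map commutes with the duality (H3). Its adjoint over $B$ is the composite
$$\Sp F_M\wedge L_{r-1}\to\Sp F\wedge L_{r-1}\to\Sigma L_r,$$
where the second map is the one used to define $\br_r$. So $h_r$ is obtained by applying $\Oi\bH(B;-)$ to the restriction of this composite to $\oF_M\wedge L_{r-1}$. The second claim follows, since $\bH(B;-)$ is exact.
\end{proof}

\begin{proof}[The proof of Theorem A]
Part (i) is Lemma \ref{lem:first}. The connectivity in (ii) follows from Proposition \ref{prop:conn} and Lemma \ref{lem:components}; when $r=1$ and $2\ell<n-1$ there is nothing to prove. It tends to infinity with $r$, so the tower converges.

Part (iii) follows from Proposition \ref{prop:layers}. For $r\geq3$, the space $\hB_r$ is the full preimage of $\hB_{r-1}$. So (iv) follows from Proposition \ref{prop:layers}, the fibre sequence of a composite, \eqref{eq:cyc} and Proposition \ref{prop:cyc}.

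For (v), let $\hB_{r,\bullet}$ be the fibre, over the image of $i(m_0)$, of the evaluation map
$$\hB_r\to\cP_{r-1}\to(E_{r-1})_{\nu(m_0)}.$$
For $r=1$ this is the pullback in the based square. At any point of $\hB_{r,\bullet}$ there is a fibre sequence
\begin{equation}\label{eq:based}
\fib\bigl(\cE_\bullet(E)\to\hB_{r,\bullet}\bigr)\to\fib\bigl(\cE(E)\to\hB_r\bigr)\to\fib(F\to I_{r-1}F).
\end{equation}
The last space is $r\ell$-connected by (G3), so the first map is $r\ell$-connected. Now (v) follows from (ii).
\end{proof}

\section{The proof of Theorem B}\label{sec:B}

\subsection{The setting}
From now on we assume that $2\ell\geq n-1$, and put
$$q=\ell+1\geq3,\qquad d=2q-n\geq1.$$
For an $\ell$-factorization, the fibres $F$ and $F_M$ are simply connected and $\pi_1(B)=\pi$. We put $A=\pi_q(F)$, $C=\pi_q(F_M)=\pi_{q+1}(B,M)$ and $K=\pi_{q-1}(F_M)$. The map $x\mapsto\bar x$ is induced by $F_M\to F$. In cases (P) and (N), the map $B\to Y$ is injective on $\pi_q$ and bijective on $\pi_{q+1}$. Hence $C\cong\pi_{q+1}(Y,M)$, and this notation agrees with Section \ref{subsec:intro-obs}.

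By (H1), the target of $h$ is $(d-1)$-connected, and on $\pi_d$ we have a homomorphism
$$h\colon\Omega_{2q}(B;\oF_M\wedge\oF)\to S(A).$$
It is natural for maps $E'\to E$ under $M$ and over $B$. Elements $x\in C$ and $y\in A$ determine a class $x\otimes y$ in its source, by taking their smash product over the base point $b_0\in B$. Our aim is to compute $h(x\otimes y)$.

\subsection{The Hopf invariant}
For $\sigma\in\Omega_*(B;\oF_M\wedge\oF)$, write $[\sigma]$ for its image under $\oF_M\wedge\oF\to\oF\wedge\oF\to\Sigma L_2$.

\begin{lemma}\label{lem:norm}
If $\sigma\in\pi_k\bH(B;\oF_M\wedge\oF)$ with $k\geq1$, then $\Nm h(\sigma)=\Nm[\sigma]$.
\end{lemma}

\begin{proof}
Let $s\in\pi_k\Gamma(M;\oF)$ be the image of $\sigma$. By Lemma \ref{lem:hopf}, the class $\Nm h(\sigma)$ is obtained by pushing $s\wedge s-\Delta s$ forward to $B$. Here the reduced diagonal over $m$ is taken at the point $i(m)$. The term $s\wedge s$ is zero, since it factors through the diagonal $S^k\to S^k\wedge S^k$.

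As the base point $x$ varies, the reduced diagonals assemble into a natural map $\Sp F\wedge\oF\to\oF\wedge\oF$. Let $\tau$ be its restriction to $\oF\wedge\oF$. As in Proposition \ref{prop:layers}, $\Nm h(\sigma)$ is the image of $\sigma$ under
$$\oF_M\wedge\oF\to\oF\wedge\oF\xrightarrow{-\tau}\oF\wedge\oF.$$
By (G2), $\tau$ is an integer combination of the identity and the switch map $\sw$. So it can be computed in homology, where it is given by the self-map
$$x\wedge y\mapsto(y-x)\wedge(y-x)=y\wedge y-x\wedge y-y\wedge x+x\wedge x$$
of $\Sp(F\times F)$. The first and last terms factor through a projection to one factor, and so vanish on $\oF\wedge\oF$. Therefore $-\tau=1+\sw$. This is the projection to $\Sigma L_2$ followed by $\Nm$.
\end{proof}

\begin{remark}
After inverting $2$, the transfer is split injective, so $h(\sigma)=[\sigma]$ in all positive degrees. In case (N) it follows that $\pi_k(\fib h)[1/2]$, for $k\geq2$, is the $(-1)$-eigenspace of $\sw$ on $\Omega_{n+k}(B;\oF\wedge\oF)[1/2]$.
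\end{remark}

To find the $2$-primary correction, consider the $\ell$-factorization with $E^0=B\vee S^q$. Here $M$ maps into $B\subset E^0$ by $b$, and the projection to $B$ collapses the sphere. The fibre $F^0$ over a point of $B$ is the smash product of $S^q$ with the space of paths from that point to $b_0$, with a disjoint base point added. So $\pi_q(F^0)=\La z$ is free on the class $z$ of the sphere.

The group $S(\La z)$ is generated by the elements $z\cdot gz$, for $g\in\pi$, subject to $z\cdot gz=(-1)^qw(g)\,z\cdot g^{-1}z$. The transfer is given by
$$\Nm(z\cdot gz)=z\otimes\bigl(g+(-1)^qw(g)g^{-1}\bigr)z.$$
Its kernel is thus the $\bF_2$-vector space with basis $\{z\cdot gz\mid g\in\cI\}$. The map $F_M\to F^0$ is constant, so Lemma \ref{lem:norm} shows that $h(x\otimes z)$ lies in this kernel.

\begin{definition}
The homomorphism $\mu\colon C\to\bF_2[\cI]$ is defined by $h(x\otimes z)=z\cdot\mu(x)z$, for the factorization $E^0$.
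\end{definition}

\begin{proposition}\label{prop:formula}
For every $\ell$-factorization, and all $x\in C$, $y\in A$ and $\gamma\in\pi$,
$$h(x\otimes y)=\bar x\cdot y+y\cdot\mu(x)y\qquad\text{and}\qquad\mu(\gamma x)=\gamma\mu(x)\gamma^{-1}.$$
\end{proposition}

\begin{proof}
Let $E'=E\vee S^q$, with the sphere attached at $i(m_0)$ and mapped to $b_0$. This is an $\ell$-factorization with $A'=A\oplus\La z$, and
$$S(A')=S(A)\oplus(A\otimes_\pi\La z)\oplus S(\La z).$$
We determine the three components of $h(x\otimes z)\in S(A')$. Naturality for the collapse $E'\to E$ shows that the first is zero. Naturality for $p\vee\id\colon E'\to E^0$ shows that the third is $z\cdot\mu(x)z$. The transfer is compatible with the decomposition and is injective on the middle summand. So the second component is $\bar x\cdot z$, by Lemma \ref{lem:norm}. Now apply naturality to $\id\vee y\colon E'\to E$ to get the first formula.

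For the second, use $\gamma x\otimes z=\pm x\otimes\gamma^{-1}z$ and apply the first formula to $E^0$.
\end{proof}

\begin{proof}[The proof of Theorem B]
By Theorem A, the map $\cE(E)\to\hB_1$ is $(d-1)$-connected. In particular, each of its fibres contains some $f\in\cE(E)$. The self-equivalence $f$ induces an automorphism of $E\to B$ over $Y$ which carries $i$ to $f$ and preserves degrees. By naturality, all the fibres are equivalent to $T$. So the square is $d$-cartesian exactly when $\Theta=\pi_{d-1}(T)$ is trivial.

By Lemma \ref{lem:components} and Propositions \ref{prop:conn} and \ref{prop:layers}, there is a map $T\to\fib h$ of connectivity $3\ell-n+1>d$. The source of $h$ has $\pi_{d-1}=K\otimes_\pi A$, by (H1). We obtain an exact sequence
\begin{equation}\label{eq:exact}
\pi_d(T)\to\Omega_{2q}(B;\oF_M\wedge\oF)\xrightarrow{\ h\ }S(A)\to\Theta\to K\otimes_\pi A\to0,
\end{equation}
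where $\Theta$ is only a pointed set if $d=1$. If $K=0$, then $F_M$ is $(q-1)$-connected. The second term is then $C\otimes_\pi A$, and $\Theta$ is the cokernel of $h$. Proposition \ref{prop:formula} completes the proof.
\end{proof}

\subsection{Self-intersections}
Suppose that $M$ is a manifold; we still allow $Y=BG$. Let $U\subseteq M$ be an open subset with a compatible smooth structure. By a \emph{framed sphere} we mean an immersion $\iota\colon S^q\times D^q\to U\times\bR^d$, with a path to the base point. The standard stable framing of $S^q\times D^q$ trivializes $\nu$ over the core $S^q\times0$. So $\iota$ represents an element of $\pi_{q+1}(Y,M)$. If $Y=BO$, every element arises in this way with $U=M$ \cite[Theorem 1.1]{W2}. Part (i) below is a form of the double point theorem of \cite{KS,CR}.

\begin{lemma}\label{lem:double}
Let $M$ be a manifold, in case \textup{(P)} or \textup{(N)}.
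\begin{enumerate}[\upshape(i)]
\item Let $x\in C$ be represented by a framed sphere with self-transverse core. The coefficient of $g\in\cI$ in $\mu(x)$ is the number, modulo $2$, of double points with group element $g$.
\item If $x$ maps to zero in $\pi_q(M)$, then $\mu(x)$ is a multiple of $1\in\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the fibre of $b$ over $b_0$. The description of $F^0$ gives $\bH(M;\overline{F^0})\simeq\Sigma^{q-n}\Sp X$, where $\zeta$ is trivialized over $X$ by the paths to $b_0$. Under this equivalence, $x\otimes z$ is the framed bordism class of $x\colon S^q\to X$, with the standard framing of $S^q$.

In (i), the dual of this class is the Pontryagin--Thom collapse of $\iota$. This is a compactly supported section of $QF^0$ over $M\times\bR^d$. Its value at a point is the sum, over the preimages $(t,v)$ of that point, of $v\in D^q/\partial D^q$ labelled by the path to $b_0$ supplied by $x$. If the tube is thin, the section lies in $F^0$ outside one disc $D^q\times D^q$ for each double point. On such a disc it represents $\pm\la\gamma z,\gamma'z\ra$, where $g=\gamma^{-1}\gamma'$ is the group element of the double point. Since $k_2$ is null on $F^0$, Lemma \ref{lem:hopf} shows that $h(x\otimes z)$ is the sum of the classes $\pm z\cdot gz$.

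In (ii), the element $x$ comes from $\pi_{q+1}(B)=\pi_q(\Omega_0B)$, where $\Omega_0B$ is the component of the constant loop. The dual section is then supported in a disc around $(m_0,0)$, and has values in $Q(S^q\wedge(\Omega_0B)_+)$. By naturality of $k_2$, the class $h(x\otimes z)$ is a multiple of $z\cdot z$.
\end{proof}

\section{The proof of Theorem C}\label{sec:C}

We work in case (P). Let $T_\bullet$ be the fibre of $\cE_\bullet(E)\to\hB_{1,\bullet}$ at the identity. By \eqref{eq:based}, there is a fibre sequence $T_\bullet\to T\to F$.

\begin{proposition}\label{prop:basepoint}
Suppose that $\ell\geq n$, or that $\ell=n-1$ and $\pi$ is infinite. Then $\pi_{\ell+1}(M)$ injects into $\pi_\ell(T_\bullet)$.
\end{proposition}

\begin{proof}
We must show that $\pi_q(T)\to\pi_q(F)=A$ is zero. By the proof of Proposition \ref{prop:layers}, $T$ is the fibre of the composite
$$\Gamma(M;F)\to\Oi\Gamma(M;\oF)\to\Oi\bH(B;\oF).$$
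Apply the Postnikov truncation $\oF\to\Sigma^qHA$. An element of $\pi_q(T)$ gives a class $a\in H^0(M;A)\subseteq A$, which is its image in $\pi_q(F)$. The class $a\cap[M]$ maps to zero in $H_n(B;A^w)$, where $A^w=\bZ^w\otimes A$. By duality, it is therefore enough to show that
$$H_n(M;A^w)\to H_n(P_\ell(M);A^w)$$
is injective.

The pair $(P_\ell(M),M)$ is $(\ell+1)$-connected, which settles the case $\ell\geq n$. If $\ell=n-1$, then $H_{n+1}(P_\ell(M),M;A^w)=H_{n+1}(P_\ell(M),M;\La)\otimes_\La A^w$. The boundary map from this group factors through $H_n(M;\La)\otimes_\La A^w$. This is zero when $\pi$ is infinite, because $H_n(M;\La)\cong H^0(M;\La)=0$.
\end{proof}

\begin{proof}[The proof of Theorem C]
The lower bound for $c$ is Theorem A(v). For $\ell\geq n$, Proposition \ref{prop:basepoint} shows that the based square is not $(\ell+1)$-cartesian unless $\pi_{\ell+1}(M)=0$. If this group vanishes, then $F$ is $(\ell+1)$-connected, and the square is $(\ell+1)$-cartesian by \eqref{eq:based} and Theorem A(ii).

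It remains to give examples. They are smooth manifolds, and so may be used in every category.

\nr{Case 1: $\ell\geq n-1$.}
Here the minimum is $\ell$. Take $M=(S^2\times S^{n-2})\#(S^1\times S^{n-1})$. It has infinite fundamental group, and $S^1\vee S^2$ is a homotopy retract of it. The universal cover of $S^1\vee S^2$ is an infinite wedge of $2$-spheres, so $\pi_{\ell+1}(M)\neq0$ by Hilton's theorem. Now apply Proposition \ref{prop:basepoint}.

\medskip
In the other two cases the minimum is $d-1<\ell$. The map $T_\bullet\to T$ is $\ell$-connected, so it suffices to find $M$ with $\Theta$ non-trivial.

\nr{Case 2: $\ell\leq n-2$ and $\pi_q(Y)\neq0$.}
Take $M=S^q\times(S^1)^{n-q}$, for which $\nu$ is trivial. Then $A=\bZ$ and $K=\pi_q(Y)$, both with trivial action. By Theorem B, $\Theta$ surjects onto $\pi_q(Y)$.

\nr{Case 3: $\ell\leq n-2$ and $\pi_q(Y)=0$.}
Now $K=0$ and $C\to A$ is onto. Take
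$$M=\bigl(\bR P^q\times(S^1)^{n-q}\bigr)\#(S^1\times S^{n-1}).$$
Let $g$ and $t$ be the generators of $\pi_1(\bR P^q)$ and $\pi_1(S^1\times S^{n-1})$. Since $n>q$, the manifold $M\times\bR^d$ contains $\bR P^q\times\bR^q$ as an open subset. The immersion
$$S^q\to\bR P^q\times\bR^q,\qquad u=(u_0,\dots,u_q)\mapsto([u],u_1,\dots,u_q),$$
has trivial normal bundle. It has exactly one double point, which is transverse and has group element $g$. By Lemma \ref{lem:double}(i), there is an element $x_1\in C$ with $\mu(x_1)=g$.

We detect $\Theta$ by an invariant of Arf type, in the spirit of Cappell's examples over the infinite dihedral group \cite{Ca}. Let $\phi\colon\bF_2\pi\to\bF_2$ be the linear map which is $1$ on group elements of infinite order, and $0$ on the others. It satisfies $\phi(uv)=\phi(vu)$. Hence $u\mapsto\phi(u^2)$ is additive, and so $\phi(u^2)=\phi(u)$ for all $u\in\bF_2\pi$. For $x,x'\in C$ put
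$$\psi(\bar x,\bar x')=\phi\bigl(\mu(x)\mu(x')\bigr).$$
This is well defined on $A$, by Lemma \ref{lem:double}(ii) and because $\phi$ vanishes on $\cI$. It is symmetric, and it is $\pi$-invariant by Proposition \ref{prop:formula}. So it defines a homomorphism $\psi\colon S(A)\to\bF_2$.

For $y=\bar x'$ and $\gamma\in\cI$ we have
$$\psi(y\cdot\gamma y)=\phi\bigl((\mu(x')\gamma)^2\bigr)=\phi\bigl(\mu(x')\gamma\bigr).$$
Summing over the support of $\mu(x)$ gives $\psi(y\cdot\mu(x)y)=\psi(\bar x\cdot y)$. By Theorem B, $\psi$ descends to $\Theta$. Finally, $\psi(\bar x_1\cdot t\bar x_1)=\phi(gtgt^{-1})=1$.
\end{proof}

The need for the bound $\ell$ can also be seen without any of our constructions.

\begin{example}\label{ex:S4}
Take $M=S^4$ and $\ell=k=6$, which satisfy the hypotheses of \cite[Theorem A]{HS}. The fibre of $\cE_\bullet(M\la6\ra)\to\cE_\bullet(B\la6\ra)$ is $\Omega^4F$, where $F$ is the $6$-connected cover of $S^4$. Its seventh homotopy group is the finite group $\pi_{11}(S^4)$. The fibre of the map of bordism spaces has seventh homotopy group $\Omega_{12}(B\la6\ra,M\la6\ra)$. Since $\nu$ is trivial, this group rationally contains
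$$H_{12}(P_6(S^4),S^4;\bQ)=H_{12}(K(\bQ,4);\bQ)=\bQ.$$
So the based square is not $7$-cartesian. In the proof of \cite[Proposition 7.2]{HS}, a lift is prescribed only over $D^k_-\times M$. Its restriction to $D^k_+\times M$ need not be a family of based maps.
\end{example}

\section{Applications and further questions}\label{sec:appl}

\subsection{Gaining one degree}

\begin{proof}[The proof of Corollary D]
By Theorem B and \eqref{eq:based}, it suffices to prove that $\Theta=0$. The groups $\pi_3(Y)$ and $\pi_7(Y)$ vanish for $Y=BO$, $BPL$ and $BTOP$ (see \cite[Essay V, \S5]{KiS}). So in all three situations $K=0$ and $C\to A$ is onto. In particular, $\Theta=0$ whenever $\mu=0$.

\nr{Part (i).}
Whitney's immersion $S^q\to\bR^{2q}$ has one double point. Its normal bundle is the tangent bundle of $S^q$, which is trivial for $q=3,7$. Placing it in a chart gives $x_0\in C$ with $\bar x_0=0$ and $\mu(x_0)=1$. So $y\cdot y=0$ in $\Theta$, for all $y\in A$.

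Each class $y\cdot gy$ with $g\in\cI$ has order at most $2$. The relations in Theorem B therefore show that $2\Theta=0$, and that
$$\bar x\cdot y=\sum_gy\cdot(g-1)y$$
in $\Theta$, where $g$ runs over the support of $\mu(x)$. Let $H$ be the finite $2$-group generated by $\cI$, and let $J$ be the augmentation ideal of $\bZ H$. Let $\Theta_s\subseteq\Theta$ be spanned by the classes $a\cdot y$ with $a\in A$ and $y\in J^sA$. Then $\Theta_0=\Theta$, and the formula gives $\Theta_s\subseteq\Theta_{s+1}$. But $J^s\subseteq2\bZ H$ for large $s$. Hence $\Theta=0$.

\nr{Part (ii).}
The set $\cI$ is empty, so $\mu=0$.

\nr{Part (iii).}
Here $q>n$, so $d\geq q+1$. Let $x\in C$, with underlying smooth map $f\colon S^q\to M$. The embedding $u\mapsto(f(u),u)$ of $S^q$ in $M\times\bR^d$ has normal bundle $f^*TM\oplus\epsilon^{q-n}$. The stable trivialization of $f^*TM$ given by $x$ defines an element of $\pi_q(O/O(n))$. If it maps to zero in $\pi_q(O/O(q))$, then the embedding has a framing which represents $x$, and $\mu(x)=0$ by Lemma \ref{lem:double}.

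The group $\pi_q(O(q+1)/O(n))$ surjects onto $\pi_q(O/O(n))$. So it suffices to show that its image $D\subseteq\pi_q(S^q)=\bZ$ maps to zero in $\pi_q(O/O(q))$. If $q$ is even, then $D=0$, because $TS^q$ has non-zero Euler class. If $q$ is odd, then $\pi_q(O/O(q))=\bZ/2$. In this case $2\in D$, since $TS^q$ has order at most $2$ in $\pi_{q-1}(O(q))$. On the other hand $1\notin D$, because $S^q$ does not admit $\operatorname{rh}(q+1)$ independent vector fields \cite{Ad}. So $D=2\bZ$.
\end{proof}

\begin{remark}
In general one cannot gain a second degree, even for simply connected manifolds. Let $M$ be the connected sum of three copies of $S^2\times S^{n-2}$. It is stably parallelizable and has $S^2\vee S^2\vee S^2$ as a homotopy retract, so $C$ and $A$ have rank at least $2$ for every $q$. If $K\neq0$, then $\Theta$ is non-trivial. If $K=0$, then $C\otimes A$ has larger rank than $S(A)$, and $\pi_d(T)\neq0$ by \eqref{eq:exact}. So the free square for $M$ is never $(2\ell-n+3)$-cartesian.
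\end{remark}

\subsection{Further questions}
Theorem B computes $\Theta$ for every $M$ in case (N). In case (P) with $K\neq0$, we have only the exact sequence \eqref{eq:exact}, together with Lemma \ref{lem:norm} and Proposition \ref{prop:formula}.

\begin{question}
When $K\neq0$, is there a presentation of $\Theta$ in terms of immersed spheres with non-trivial normal bundles?
\end{question}

Theorem A identifies the layers of the tower, but we have not computed the maps which connect them.

\begin{question}
In case (N), can the differentials in the homotopy spectral sequence of the tower be expressed through operations on the bordism groups $\Omega_*(B;(\Cyc_r\wedge\oF^{\wedge r})_{h\Sigma_r})$?
\end{question}

\end{document}
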